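\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\C}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}

\title{Star partitions and strongly sublinear star-based separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove a conjecture of Bonnet, Le, Pilipczuk, and Pilipczuk (arXiv 2026) on induced-minor-free graphs. It asserts that such a graph on $n$ vertices can be reduced to $O(n)$ edges by contracting disjoint connected sets, each dominated by boundedly many vertices. The conjecture fails already for chordal graphs, where we show that the correct bound is $\Theta(n\log n)$. Had it been true, it would have turned separators measured in edges into separators made of few stars. We prove that this conversion is nevertheless possible in every hereditary class, up to a polylogarithmic factor: if the $m$-edge graphs of the class have balanced separators of size $O(m^b)$, then its $n$-vertex graphs have balanced separators consisting of $\tilde O(n^b)$ stars. We also characterize the hereditary classes with strongly sublinear star-based separators. They are exactly those with strongly edge-sublinear separators, those whose subcubic members have strongly sublinear separators, and those in which the subdivided cliques occurring as $r$-shallow induced minors have order polynomial in $r$. This is an induced counterpart of the Dvo\v{r}\'ak--Norin theorem on polynomial expansion.
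\end{abstract}

\section{Introduction}

Small separators are the basis of divide and conquer on graphs. A \emph{balanced separator} of an $n$-vertex graph $G$ is a vertex set whose deletion leaves no component on more than $2n/3$ vertices, and we write $\sep(G)$ for the least size of such a set. Planar graphs \cite{LT79} and, more generally, graphs excluding a fixed minor \cite{AST90} satisfy $\sep(G)=O(\sqrt n)$. A class has \emph{strongly sublinear separators} if $\sep(G)=O(n^{1-\varepsilon})$ on the class, for some $\varepsilon>0$. By results of Plotkin, Rao, and Smith \cite{PRS94} and of Dvo\v{r}\'ak and Norin \cite{DN16}, the hereditary classes with this property are precisely those of polynomial expansion.

For classes containing dense graphs, two substitutes have been studied. The first compares the separator with the number $m$ of edges. Graphs excluding a fixed graph $H$ as an induced minor satisfy $\sep(G)=O_H(\sqrt m)$, by work of Korhonen and Lokshtanov \cite{KL24} and of Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak \cite{DRSW26}. The second, proposed by de Berg, Jansen, and Lamme \cite{BJL25}, counts stars instead of vertices. Here a \emph{star} is a set formed by a vertex and some of its neighbors. A \emph{star-based separator} is a family of stars whose union is a balanced separator, and its \emph{size} is the number of stars. Filtser, Karol, Le, and Lehner \cite{FKLL26} recently showed that $H$-induced-minor-free graphs have star-based separators of size $O_H(\sqrt{n\log n})$.

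Bonnet, Le, Pilipczuk, and Pilipczuk \cite{BLPP26} conjectured a structural statement that would link the two notions directly. To state it, we need some terminology. A set $X\subseteq V(G)$ is \emph{$(q,\rho)$-coverable} if it lies in the union of at most $q$ balls of radius $\rho$ in $G$; the centers need not belong to $X$. A partition $\cP$ of $V(G)$ is \emph{connected} if each part induces a connected graph, and it is a \emph{star partition} if each part is a star. The \emph{quotient} $G/\cP$ has the parts as its vertices, two parts being adjacent when an edge of $G$ joins them.

\begin{conjecture}[{\cite[Conjecture~4]{BLPP26}}]\label{conj}
For every graph $H$ there are constants $c$ and $q$ such that every $n$-vertex $H$-induced-minor-free graph $G$ has a connected partition $\cP$ into $(q,1)$-coverable sets with $|E(G/\cP)|\le cn$.
\end{conjecture}

Such a quotient is again $H$-induced-minor-free, so it would have treewidth $O(\sqrt n)$, and $G$ would have a star-based separator of size $O(\sqrt n)$. Our first result is that Conjecture~\ref{conj} is false. It fails for $H=C_4$, that is, for chordal graphs, and in this case we determine the correct bound in terms of both $n$ and $q$.

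\begin{theorem}\label{chordal}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item For every sufficiently large $n$, there is an $n$-vertex chordal graph $G$ such that, for every $1\le q\le n^{1/8}$, every connected partition $\cP$ of $G$ into $(q,1)$-coverable sets satisfies
\[
 |E(G/\cP)|\ge \frac{n\log n}{216\log (2q)}.
\]
\item For every $q\ge1$, every $n$-vertex chordal graph $G$ has a connected partition $\cP$ into $(q,1)$-coverable sets with $|E(G/\cP)|\le 4n\log n/\log(2q)$.
\end{enumerate}
\end{theorem}

Since induced minors of chordal graphs are chordal, the conjecture fails for every non-chordal $H$. It also fails for string graphs, which include all chordal graphs, and it cannot be repaired by allowing $q=n^{o(1)}$.

The application to separators, however, only requires a quotient of small treewidth. Our second result shows that a greedy procedure produces such a quotient in every hereditary class with small separators in terms of $m$. A \emph{greedy star partition} is obtained by choosing a vertex of maximum degree, making its closed neighborhood a part, deleting this part, and repeating in the remaining graph.

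\begin{theorem}\label{transfer}
There is an absolute constant $\kappa$ with the following property. Let $0\le b<1$, and let $\C$ be a hereditary class in which every graph with $m\ge1$ edges has a balanced separator of size $O(m^b)$. Then, for every $G\in\C$ on $n\ge2$ vertices and every greedy star partition $\cP$ of $G$,
\[
 \tw(G/\cP)=O(n^b\log^\kappa n).
\]
In particular, $G$ has a star-based separator of size $O(n^b\log^\kappa n)$.
\end{theorem}

The known conversion deletes stars until the maximum degree falls below a threshold and then separates what remains (see \cite{FKLL26}). It gives $O(n^{2b/(1+b)})$ stars, whereas Theorem~\ref{transfer} preserves the exponent. For induced-minor-free graphs, we recover the bound of \cite{FKLL26} with a worse logarithmic factor. The gain is that no induced minor has to be excluded. For example, Fox and Tidor \cite{FT26} proved that an intersection graph of $n$ spheres in $\mathbb R^d$ with $m$ edges has a balanced separator of size $O_d(m^{1/d}n^{1-2/d})$, and we deduce the following.

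\begin{corollary}\label{spheres}
For every fixed $d\ge2$, every intersection graph of $n\ge 2$ spheres in $\mathbb R^d$ has a star-based separator of size $O(n^{1-1/d}\log^\kappa n)$. The exponent $1-1/d$ is optimal.
\end{corollary}

It remains to understand to which classes Theorem~\ref{transfer} applies. Following Bonnet and Chang \cite{BC26}, a hereditary class satisfying its hypothesis for some $b<1$ has \emph{strongly edge-sublinear separators}. They gave a quasipolynomial-time approximation scheme (QPTAS) for \textsc{Max Weight Independent Set} on every such class, and noted that the property is strictly more general than excluding an induced minor. To our knowledge, no structural description of these classes was available, nor of the classes with star-based separators of strongly sublinear size.

We describe both in terms of shallow induced minors. Let $h_r(G)$ be the largest $h$ such that the $1$-subdivision of $K_h$ is an induced minor of $G$ with branch sets of radius at most $r$. Classes on which every $h_r$ is bounded were studied by Filtser, Le, M\"ahlmann, Pilipczuk, and Pilipczuk \cite{FLMPP26}. We say that a class $\C$ has \emph{polynomial induced expansion} if there are constants $c$ and $\delta$ such that $h_r(G)\le c(r+1)^\delta$ for all $G\in\C$ and $r\ge0$.

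\begin{theorem}\label{equivalence}
For a hereditary class $\C$, the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\C$ has polynomial induced expansion;
\item the subcubic graphs in $\C$ have strongly sublinear separators;
\item for every $\Delta$, the graphs in $\C$ of maximum degree at most $\Delta$ have strongly sublinear separators;
\item $\C$ has strongly edge-sublinear separators;
\item for some $\varepsilon>0$, every $n$-vertex graph $G\in\C$ has a star partition $\cP$ with $\tw(G/\cP)=O(n^{1-\varepsilon})$;
\item for some $\varepsilon>0$, every $n$-vertex graph in $\C$ has a star-based separator of size $O(n^{1-\varepsilon})$;
\item for some $\varepsilon>0$ and some $\rho$, every $n$-vertex graph in $\C$ has an $(O(n^{1-\varepsilon}),\rho)$-coverable balanced separator.
\end{enumerate}
\end{theorem}

The equivalence (i)$\Leftrightarrow$(vi) is the induced counterpart of the Dvo\v{r}\'ak--Norin theorem. Condition~(ii) shows that all these properties are decided by the graphs of maximum degree three in the class, where three clearly cannot be lowered. Thus the QPTAS of \cite{BC26} works on a hereditary class as soon as its subcubic members have strongly sublinear separators. The implication is also quantitative. If the subcubic members have balanced separators of size $O(n^\beta)$, then all members have balanced separators of size $\tilde O(m^{1/(2-\beta)})$ and star-based separators of size $\tilde O(n^{1/(2-\beta)})$ (Corollary~\ref{exponents}). For $\beta=1-\eta$, the power saving $\eta$ only drops to $\eta/(1+\eta)$.

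The closest earlier result of this type is due to Munaro \cite{Mun26}. He proved that a hereditary class has balanced separators made of strongly sublinearly many cliques if and only if each of its subclasses of bounded clique number has strongly sublinear separators. That condition is strictly stronger than those in Theorem~\ref{equivalence}, as complete bipartite graphs show.

\subsection{Overview of the proofs}

We begin with the lower bound in Theorem~\ref{chordal}. We view each edge of the $t$-dimensional hypercube as a path between two leaves of a binary tree, and take the intersection graph of these paths. The $t$ edges at a vertex of the hypercube form a clique in this chordal graph. An orientation argument shows that every $(q,1)$-coverable set is a sparse subgraph of the hypercube, so a typical one of these cliques meets $\Omega(t/\log(2q))$ parts. To turn this into edges of the quotient, we attach simplicial vertices to the cliques. A blow-up then forces many of these vertices to be parts on their own.

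Theorem~\ref{transfer} rests on the following property of a greedy star partition: any set with boundedly many vertices in each star induces $O(n)$ edges, even if the quotient is dense. By a theorem of Chekuri and Chuzhoy \cite{CC15}, the quotient has a subcubic subgraph of almost the same treewidth, and four vertices per star suffice to realize this subgraph in $G$. The technique of applying their theorem to a contracted graph and then undoing the contraction comes from Korhonen \cite{Kor23} (see also \cite{BHKM23}).

For Theorem~\ref{equivalence}, the remaining work lies in (ii)$\Rightarrow$(i)$\Rightarrow$(iv). For the first implication, we place a cubic expander inside a shallow model and compare its treewidth with the order of the model, as in \cite{DN16,ER18}. To keep the resulting subgraph induced, we shrink the branch sets to minimal three-terminal connectors, as in \cite{Mun26}. In our setting this leaves a subcubic graph. For the second implication, we sample paths from a multicommodity flow, following \cite{KL24} and \cite{BC26}. The use of short flow paths to produce shallow minors goes back to Biswal, Lee, and Rao \cite{BLR10}. We condition the sampling so that all paths are short, which increases the probability that two of them touch by only a constant factor.

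\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are to base $2$, and $[k]:=\{1,\dots,k\}$. The notation $\tilde O$ hides polylogarithmic factors, and implicit constants may depend on the class under consideration. A class is \emph{hereditary} if it contains all induced subgraphs of its members. A graph is \emph{subcubic} if its maximum degree is at most three. We write $F^{(j)}$ for the graph obtained from $F$ by subdividing every edge exactly $j$ times. Note that $(F^{(1)})^{(1)}=F^{(3)}$, and that if $A$ is a subgraph of $F$, then $A^{(1)}$ is an induced subgraph of $F^{(1)}$.

Two vertex sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise. An \emph{induced model} of $F$ in $G$ consists of pairwise disjoint nonempty \emph{branch sets} $B_x\subseteq V(G)$, for $x\in V(F)$, such that each $G[B_x]$ is connected and, for $x\ne y$, the sets $B_x$ and $B_y$ touch if and only if $xy\in E(F)$. If such a model exists, then $F$ is an \emph{induced minor} of $G$. The \emph{order} of the model is $\sum_x|B_x|$, and the model is \emph{$r$-shallow} if every $G[B_x]$ has radius at most $r$.

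We use the standard notions of tree decomposition and treewidth, the latter denoted by $\tw$. Treewidth does not increase when taking minors, and deleting an edge lowers it by at most one. Every tree decomposition has a bag that is a balanced separator. A graph is \emph{chordal} if it has no induced cycle of length at least four. Chordal graphs are exactly the intersection graphs of subtrees of a tree or, equivalently, the graphs having a tree decomposition whose bags are cliques \cite{Gav74}. Adding a vertex whose neighborhood is a clique preserves chordality.

We start with two simple observations.

\begin{observation}\label{lift}
If $\cP$ is a star partition of $G$, then $G$ has a star-based separator of size at most $\tw(G/\cP)+1$. Indeed, replacing each bag of a tree decomposition of $G/\cP$ by the union of its parts gives a tree decomposition of $G$, and one of the new bags is a balanced separator.
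\end{observation}

\begin{observation}\label{connected}
If $\sep(G)>0$, then $G$ has a component $G'$ on more than $2|V(G)|/3$ vertices, and $\sep(G)\le\sep(G')$. Hence, to bound $\sep$ on a hereditary class by a nondecreasing function of the number of edges, it suffices to consider connected graphs.
\end{observation}

We will need the following known results.

\begin{theorem}[Dvo\v{r}\'ak and Norin \cite{DN19}]\label{DN}
If every induced subgraph of $G$ has a balanced separator of size at most $k$, then $\tw(G)\le15k$.
\end{theorem}

\begin{lemma}[see \cite{DN16,GM09}]\label{expander}
There are constants $\gamma>0$ and $s_0\ge4$ such that, for every even $s\ge s_0$, some $3$-regular graph on $s$ vertices has treewidth at least $\gamma s$.
\end{lemma}

\begin{theorem}[Chekuri and Chuzhoy \cite{CC15}]\label{CC}
There is an absolute constant $\kappa$ such that every graph of treewidth $k\ge2$ has a subcubic subgraph of treewidth $\Omega(k/\log^\kappa k)$.
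\end{theorem}

The last result is a standard consequence of the flow--cut theorem for vertex capacities. A derivation of this formulation is given in \cite[Section~3.1]{BC26}, where one takes all vertex costs equal to one. Paths may consist of a single vertex.

\begin{theorem}[Leighton and Rao \cite{LR99}]\label{LR}
There is an absolute constant $c_0$ such that the following holds for every connected graph $G$ on $n\ge2$ vertices. There are a nonempty set $U\subseteq V(G)$ and a random path $P$ in $G$ whose first and last vertices are independent and uniformly distributed in $U$, and such that
\[
 \mathbb P(v\in V(P))\le \frac{c_0\log n}{\sep(G)}\qquad\text{for every }v\in V(G).
\]
\end{theorem}

\section{Quotients of chordal graphs}\label{sec:chordal}

In this section, we prove Theorem~\ref{chordal}. We first set up the hypercube argument on which the lower bound is based.

Fix $t\ge1$. Let $T$ be the complete binary tree whose nodes are the binary strings of length at most $t$, the children of $z$ being $z0$ and $z1$. Let $\cE$ be the set of unordered pairs of leaves that differ in exactly one coordinate, so that $|\cE|=t2^{t-1}$. For $e\in\cE$, let $T_e$ be the path of $T$ between the two leaves in $e$, and let $\tp(e)$ be their longest common prefix. Every node of $T_e$ has $\tp(e)$ as a prefix, and is itself a prefix of a leaf in $e$. Every leaf $x$ belongs to $t$ members of $\cE$, whose tops are the $t$ proper prefixes of $x$. For $\cA\subseteq\cE$, let $V(\cA)$ be the set of leaves that belong to a member of $\cA$.

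\begin{lemma}\label{cube}
Let $\lambda\ge1$, let $L$ be a set of at most $\lambda$ leaves, and let $\cA\subseteq\cE$. If $\tp(e)$ is a prefix of a member of $L$ for every $e\in\cA$, then $|\cA|\le(1+\log\lambda)|V(\cA)|$.
\end{lemma}

\begin{proof}
For a node $z$, let $w(z)$ be the number of members of $L$ with prefix $z$. Let $e\in\cA$ and $z:=\tp(e)$. Then $w(z0)+w(z1)=w(z)\ge1$, so some child $z'$ of $z$ satisfies $w(z')\le w(z)/2$. Exactly one of the two leaves in $e$ has $z'$ as a prefix, and we assign $e$ to this leaf.

Suppose that $a\ge1$ members of $\cA$ are assigned to a leaf $x$. Their tops are distinct nodes on the path from the root to $x$. Along this path, $w$ is nonincreasing, starts from a value at most $\lambda$, and drops by a factor of at least two just after each of these tops. At the deepest of them, $w$ is therefore at most $\lambda/2^{a-1}$, and it is also at least one. Hence $a\le1+\log\lambda$. Summing over $x\in V(\cA)$ gives the bound.
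\end{proof}

\begin{proof}[Proof of Theorem~\ref{chordal}(i)]
Let $n$ be sufficiently large, and set
\[
 t:=\left\lfloor\frac{\log n}{8}\right\rfloor,\qquad N:=\left\lfloor\frac{n}{3t2^{t-1}}\right\rfloor.
\]
Then $t\ge(\log n)/9$ and $N\ge n/(3t2^t)\ge n^{7/8}/(3t)$. The graph $G$ has two main kinds of vertices.
\begin{itemize}
\item The \emph{core vertices} are the pairs $(e,i)\in\cE\times[N]$. Distinct core vertices $(e,i)$ and $(f,j)$ are adjacent if and only if $T_e$ and $T_f$ share a node.
\item The \emph{probes} are the triples $(x,a,i)\in\{0,1\}^t\times[t]\times[N]$. The neighbors of $(x,a,i)$ are exactly the $t$ core vertices $(e,i)$ with $x\in e$.
\end{itemize}
The core vertices and probes with last coordinate $i$ form \emph{layer} $i$. Each layer has $3t2^{t-1}$ vertices, and we add isolated vertices so that $G$ has exactly $n$ vertices. For every leaf $x$, the set
\[
 K_x:=\{(e,i): x\in e,\ i\in[N]\}
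\]
is a clique, and it contains the neighborhood of every probe with first coordinate $x$. The core vertices induce an intersection graph of paths in a tree, and so $G$ is chordal.

Let $1\le q\le n^{1/8}$, let $\cP$ be a connected partition of $G$ into $(q,1)$-coverable sets, and set $\mu:=|E(G/\cP)|$. If $\mu\ge tn$ we are done, so assume that $\mu<tn$. Call a layer \emph{clean} if each of its probes is a singleton part of $\cP$.

\medskip\noindent
\textbf{Claim 1.} \emph{At least $N/2$ layers are clean.}

\smallskip
For every leaf $x$, the parts meeting $K_x$ form a clique in $G/\cP$. Their number is thus at most $\sqrt{2\mu}+1\le2\sqrt{tn}$. If a probe $(x,a,i)$ is not a singleton part, then its part is connected and so meets $K_x$. Consequently, at most $2^{t+1}\sqrt{tn}$ non-singleton parts contain a probe. Moreover, the probes in the closed neighborhood of any vertex all lie in one layer, so each part contains probes from at most $q$ layers. The number of layers that are not clean is therefore at most
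\[
 q\,2^{t+1}\sqrt{tn}\le2\sqrt t\,n^{3/4}\le\frac{n^{7/8}}{6t}\le\frac N2,
\]
where the second inequality holds as $n$ is large. This proves Claim~1.

\medskip
For $X\in\cP$ and $i\in[N]$, let $\cA_i(X):=\{e\in\cE:(e,i)\in X\}$.

\medskip\noindent
\textbf{Claim 2.} \emph{For all $X\in\cP$ and $i\in[N]$, we have $|\cA_i(X)|\le2\log(2q)\,|V(\cA_i(X))|$.}

\smallskip
Choose at most $q$ vertices whose closed neighborhoods cover $X$. Let $L$ consist of both leaves in $f$ for each chosen core vertex $(f,j)$, and of the leaf $x$ for each chosen probe $(x,a,j)$. Then $|L|\le2q$. Let $e\in\cA_i(X)$. If $(e,i)$ is equal or adjacent to a chosen core vertex $(f,j)$, then $T_e$ and $T_f$ share a node $y$. In this case $\tp(e)$ is a prefix of $y$, and $y$ is a prefix of a leaf in $f$. Otherwise, $(e,i)$ is adjacent to a chosen probe $(x,a,j)$, so $x\in e$ and $\tp(e)$ is a prefix of $x$. Hence Lemma~\ref{cube} applies with $\lambda=2q$, and Claim~2 follows from $1+\log(2q)\le2\log(2q)$.

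\medskip
Fix a clean layer $i$. The singleton part $\{(x,a,i)\}$ is adjacent to a part $X$ if and only if $x\in V(\cA_i(X))$. Since every member of $\cE$ lies in exactly one of the sets $\cA_i(X)$, the number of edges of $G/\cP$ incident with the probes of layer $i$ is
\[
 t\sum_{X\in\cP}|V(\cA_i(X))|\ge\frac{t\,|\cE|}{2\log(2q)}=\frac{t^22^{t}}{4\log(2q)}.
\]
Probes are pairwise nonadjacent, so no edge is counted twice, whether within a layer or across clean layers. By Claim~1,
\[
 \mu\ge\frac N2\cdot\frac{t^22^t}{4\log(2q)}\ge\frac{tn}{24\log(2q)}\ge\frac{n\log n}{216\log(2q)}.\qedhere
\]
\end{proof}

The matching upper bound is a recursion on clique separators.

\begin{proof}[Proof of Theorem~\ref{chordal}(ii)]
Set $k:=\lceil q/2\rceil$. We describe one step of the recursion, applied to a nonempty induced subgraph $G'$ of $G$ on $n'$ vertices. Take a rooted tree decomposition of $G'$ whose bags are cliques. As long as possible, mark a deepest node such that the bags at or below it contain more than $n'/(k+1)$ vertices not yet discarded, and discard these vertices. At most $k$ nodes are marked, and deleting their bags from $G'$ leaves components on at most $n'/(k+1)$ vertices each. Let $M$ be the closure of the set of marked nodes under lowest common ancestors. Then $|M|\le2k-1\le q$, and every component of the tree minus $M$ has at most two neighbors in $M$.

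Let $S$ be the union of the bags at the nodes of $M$. We make each component of $G'[S]$ a part. It is a union of at most $q$ cliques and hence $(q,1)$-coverable. We then recurse on each component $D$ of $G'-S$. The vertices of $D$ occur only in the bags of one component of the tree minus $M$, so the neighbors of $D$ in $S$ lie in at most two bags at nodes of $M$. Thus $D$ is adjacent to at most two of the parts just created.

We start with $G'=G$ at depth $0$. A graph treated at depth $j$ has at most $n/(k+1)^j$ vertices, so $j\le\log n/\log(k+1)$. A part created at depth $j$ is adjacent to no other part of depth $j$, and to at most two parts of each smaller depth. There are at most $n$ parts, so the quotient has at most $2n\log n/\log(k+1)$ edges. The bound follows from $(k+1)^2\ge4k\ge2q$.
\end{proof}

\begin{remark}
The lower bound is specific to radius one. Partition a connected chordal graph into the components of its breadth-first search layers. The neighbors of a part in the preceding layer form a clique (see \cite{DMW05}). Hence every part is $(1,2)$-coverable and the quotient is a tree.
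\end{remark}

\section{The greedy star partition}\label{sec:greedy}

In this section, we prove Theorem~\ref{transfer} and Corollary~\ref{spheres}. Both follow from the next lemma, which holds for all graphs.

\begin{lemma}\label{greedy}
Let $\cP$ be a greedy star partition of a graph $G$ on $n\ge2$ vertices. Then $G$ has an induced subgraph $J$ with at most $4n$ edges such that
\[
 \tw(G/\cP)=O\bigl((\tw(J)+1)\log^\kapp\!\!\phantom{a} n\bigr).
\]
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_k$ be the parts, in the order in which they were created, and let $G_i:=G[S_i\cup\dots\cup S_k]$. Thus $S_i$ is the closed neighborhood in $G_i$ of a vertex $v_i$ of maximum degree in $G_i$. In particular,
\begin{equation}\label{eq:degree}
 \text{every vertex of $S_i$ has fewer than $|S_i|$ neighbors in $G_i$.}
\end{equation}

We may assume that $\tw(G/\cP)\ge2$. By Theorem~\ref{CC}, the quotient has a subcubic subgraph $Q$ with $\tw(G/\cP)=O(\tw(Q)\log^\kappa n)$. For every edge $S_iS_j$ of $Q$, choose an edge of $G$ between $S_i$ and $S_j$. Let $X$ consist of $v_1,\dots,v_k$ and the ends of the chosen edges, and let $J:=G[X]$. Each set $X\cap S_i$ contains $v_i$ and so induces a connected graph. Hence $Q$ is a minor of $J$, and $\tw(Q)\le\tw(J)$.

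It remains to count the edges of $J$. Since $Q$ is subcubic, $|X\cap S_i|\le4$ for every $i$. Charge each edge of $J$ to the least $i$ such that $S_i$ contains one of its ends. By \eqref{eq:degree}, at most $4|S_i|$ edges are charged to $i$. Therefore $|E(J)|\le4\sum_i|S_i|=4n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Let $J$ be given by Lemma~\ref{greedy}. Every induced subgraph of $J$ belongs to $\C$ and has at most $4n$ edges, so it has a balanced separator of size $O(n^b)$; for an edgeless graph, one vertex suffices. Theorem~\ref{DN} gives $\tw(J)=O(n^b)$, and hence $\tw(G/\cP)=O(n^b\log^\kappa n)$. The last assertion follows from Observation~\ref{lift}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spheres}]
The intersection graphs of spheres in $\mathbb R^d$ form a hereditary class. A connected graph with $m\ge1$ edges has at most $2m$ vertices. Hence the theorem of Fox and Tidor \cite{FT26} and Observation~\ref{connected} give balanced separators of size $O(m^{1-1/d})$, and Theorem~\ref{transfer} applies with $b=1-1/d$.

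For optimality, consider the spheres of radius $1/2$ centered at the points of $[k]^d$. Their intersection graph is the $d$-dimensional grid on $n=k^d$ vertices. Its balanced separators have $\Omega(n^{1-1/d})$ vertices, while its stars have at most $2d+1$.
\end{proof}

\section{Subcubic induced subgraphs of induced models}\label{sec:subcubic}

In this section, we show that a shallow induced model of a large subdivided clique contains a small subcubic induced subgraph of large treewidth. This will give (ii)$\Rightarrow$(i) in Theorem~\ref{equivalence}.

We begin with a degree bound for minimal connectors. The bound $|Z|$ appears in \cite[Lemma~4]{CGKMUW19}; we also need that it improves by one at the terminals.

\begin{lemma}\label{connector}
Let $\varnothing\ne Z\subseteq W\subseteq V(G)$. Suppose that $G[W]$ is connected and that no proper subset of $W$ containing $Z$ induces a connected graph. Then every $v\in W$ has degree at most $|Z\setminus\{v\}|$ in $G[W]$.
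\end{lemma}

\begin{proof}
Take a breadth-first search tree of $G[W]$ rooted at $v$. Every neighbor of $v$ in $W$ is a child of the root, and the subtree rooted at each child contains a leaf. Each such leaf belongs to $Z$, since otherwise it could be removed from $W$.
\end{proof}

\begin{lemma}\label{extract}
Let $A$ be a subcubic graph without isolated vertices. If $G$ contains an induced model of $A^{(3)}$ of order $\nu$, then $G$ has a subcubic induced subgraph $J$ with $|V(J)|\le\nu$ and $\tw(J)\ge\tw(A)$.
\end{lemma}

\begin{proof}
For $x\in V(A)$, let $B_x$ be its branch set. For an edge $e=xy$ of $A$, let $M_e$ be the union of the branch sets of the three vertices subdividing $e$. Let $R_e$ be a shortest path in $G[M_e]$ from a vertex with a neighbor in $B_x$ to a vertex with a neighbor in $B_y$, and call these ends $z_{x,e}$ and $z_{y,e}$. They lie in anticomplete branch sets, so $R_e$ is an induced path on at least three vertices. Moreover, $z_{x,e}$ is the only vertex of $R_e$ with a neighbor in $B_x$, and likewise for $y$.

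For $x\in V(A)$, let $Z_x:=\{z_{x,e}:x\in e\in E(A)\}$, so that $1\le|Z_x|\le3$. The graph $G[B_x\cup Z_x]$ is connected. Choose a minimal set $W_x$ with $Z_x\subseteq W_x\subseteq B_x\cup Z_x$ that induces a connected graph. Let $J$ be the subgraph of $G$ induced by the union of all the sets $W_x$ and $V(R_e)$. Clearly $|V(J)|\le\nu$. The sets $W_x$ are pairwise disjoint and are joined by the paths $R_e$, whose interiors avoid them. Hence $A$ is a minor of $J$.

We finally check the degrees, using that the model is induced. A vertex of $W_x\cap B_x$ has all its $J$-neighbors in $W_x$, so it has degree at most three by Lemma~\ref{connector}. By the same lemma, $z_{x,e}$ has at most two neighbors in $W_x$, and its only other $J$-neighbor is its neighbor on $R_e$. Internal vertices of the paths $R_e$ have degree two.
\end{proof}

\begin{proposition}\label{shallow}
Let $c\ge1$ and $0\le\beta<1$. If every subcubic induced subgraph $J$ of $G$ satisfies $\tw(J)\le c|V(J)|^\beta$, then $h_r(G)=O_{c,\beta}\bigl((r+1)^{\beta/(1-\beta)}\bigr)$ for every $r\ge0$.
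\end{proposition}

\begin{proof}
Let $h:=h_r(G)$, and let $s$ be the largest even integer with $s\le2h/5$. If $s<s_0$, then $h=O(1)$. Otherwise, let $A$ be the graph on $s$ vertices given by Lemma~\ref{expander}. The graph $A^{(1)}$ has $5s/2\le h$ vertices and so is a subgraph of $K_h$. It follows that $A^{(3)}$ is an induced subgraph of $K_h^{(1)}$, and hence has an $r$-shallow induced model in $G$.

For each edge of $A^{(3)}$, fix an edge of $G$ between the two corresponding branch sets. Each branch set contains at most three ends of fixed edges. In each branch set, keep only a path of length at most $r$ from a center to each of these ends. The result is still an induced model of $A^{(3)}$. It has $11s/2$ branch sets, each of size at most $3r+1$. Lemma~\ref{extract} and the assumption now give
\[
 \gamma s\le c\bigl(17s(r+1)\bigr)^\beta.
\]
Thus $s=O_{c,\beta}\bigl((r+1)^{\beta/(1-\beta)}\bigr)$, and the same bound holds for $h<5(s+2)/2$.
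\end{proof}

\section{Induced models in graphs without small separators}\label{sec:flows}

In this section, we show that if $\sep(G)$ is large compared with the number of edges of $G$, then $G$ contains induced models whose branch sets are made of short paths. This will give (i)$\Rightarrow$(iv) in Theorem~\ref{equivalence}. It is important that the path length $\ell$ in the next lemma does not depend on the graph $F$ being modeled.

\begin{lemma}\label{sample}
Let $G$ be a connected graph with $n\ge2$ vertices and $m$ edges. Set $p:=c_0\log n/\sep(G)$ and $\ell:=40mp$. Then $\ell\ge20$, and the following holds for every graph $F$ with $f$ edges. There is a set $E_0\subseteq E(F)$ with
\[
 |E_0|\le1152\,f^2mp^2
\]
such that, if $F_0$ is obtained from $F-E_0$ by deleting isolated vertices, then $F_0^{(1)}$ has an $\lfloor\ell\rfloor$-shallow induced model in $G$ of order at most $3f\ell$.
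\end{lemma}

\begin{proof}
Let $U$ and $P$ be given by Theorem~\ref{LR}. Since $n\le2m$, we have
\[
 1\le\mathbb E\,|V(P)|\le np\le\ell/20.
\]
Call a path \emph{long} if it has more than $\ell$ vertices. By Markov's inequality, $P$ is long with probability at most $1/20$. Call $u\in U$ \emph{good} if
\[
 \mathbb P(P\text{ is long}\mid P\text{ starts at }u)+\mathbb P(P\text{ is long}\mid P\text{ ends at }u)\le\frac15.
\]
The average of the left-hand side over $U$ is at most $1/10$, so at least half of the vertices of $U$ are good.

Orient the edges of $F$ arbitrarily, and orient the corresponding three-edge paths of $F^{(2)}$ accordingly. We compare two random experiments. In the \emph{free experiment}, every vertex $y$ of $F^{(2)}$ receives an independent uniform image $\phi(y)\in U$. Then, independently for each edge $g$ of $F^{(2)}$, directed from $y$ to $y'$, we draw a path $P_g$ from the law of $P$ conditioned on starting at $\phi(y)$ and ending at $\phi(y')$. If $g$ and $g'$ have no common end, then $P_g$ and $P_{g'}$ are independent copies of $P$. A union bound over the vertices and the ordered pairs of adjacent vertices of $G$ shows that they touch with probability at most
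\begin{equation}\label{eq:touch}
 (n+2m)p^2\le4mp^2.
\end{equation}

In the \emph{restricted experiment}, the vertices of $F$ receive independent uniform images among the good vertices. Then, independently for each edge $xy$ of $F$, we draw the images of its two subdivision vertices and its three paths as in the free experiment, conditioned on $\phi(x)$ and $\phi(y)$ and on the event that none of the three paths is long. Given good $\phi(x)$ and $\phi(y)$, this event has probability at least $1-\frac15-\frac1{20}-\frac15>\frac12$ in the free experiment.

Consider an event determined by the paths belonging to at most two edges of $F$. These edges have at most four ends. In passing from the free to the restricted experiment, the probability of each outcome on these edges is multiplied by at most two for each end, and by at most two for each edge. Hence the probability of the event is multiplied by at most $64$.

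Call a pair of edges $g,g'$ of $F^{(2)}$ a \emph{conflict} if they have no common end and $P_g$ and $P_{g'}$ touch. By \eqref{eq:touch}, the expected number of conflicts in the restricted experiment is at most
\[
 \frac{(3f)^2}{2}\cdot64\cdot4mp^2=1152\,f^2mp^2.
\]
Fix an outcome with at most this many conflicts. For each conflict, choose one of its two members, and put the edge of $F$ from which that member arises into $E_0$. Then $F_0^{(2)}$ contains no conflict.

We now define the model. For $x\in V(F_0)$, let $B_x$ be the union of the sets $V(P_g)$ over the edges $g$ of $F_0^{(2)}$ incident with $x$. These paths have the common end $\phi(x)$, so $G[B_x]$ is connected and has radius at most $\lfloor\ell\rfloor$. Edges of $F_0^{(2)}$ incident with distinct vertices of $F_0$ have no common end, so the sets $B_x$ are pairwise anticomplete.

Let $xy\in E(F_0)$, and let $g$ be the middle edge of its subdivision. The path $P_g$ has one end in $B_x$ and the other in $B_y$. Take a minimal subpath with this property, and let $B_{xy}$ be its interior. Since $B_x$ and $B_y$ are anticomplete, $B_{xy}$ is nonempty. It is disjoint from $B_x$ and $B_y$ and touches both. As there are no conflicts, $P_g$ is anticomplete to $B_z$ for every $z\notin\{x,y\}$, and to the paths of all other middle edges. Hence the sets $B_x$ and $B_{xy}$ form an $\lfloor\ell\rfloor$-shallow induced model of $F_0^{(1)}$. It is contained in the union of at most $3f$ paths, none of which is long.
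\end{proof}

We apply Lemma~\ref{sample} twice. When $F$ is a clique, we use it with $E_0$ empty. When $F$ is a subdivided expander, we can afford to lose a small fraction of the edges, and this gives a better exponent.

\begin{theorem}\label{edges}
Let $c\ge1$, $\delta\ge0$, and $0\le\beta<1$, and let $G$ be a graph with $m\ge2$ edges.
\begin{enumerate}[label=(\roman*)]
\item If $h_r(G)\le c(r+1)^\delta$ for every $r\ge0$, then $\sep(G)=O_{c,\delta}\bigl(m^{1-1/(4\delta+2)}\log m\bigr)$.
\item If every subcubic induced subgraph $J$ of $G$ satisfies $\tw(J)\le c|V(J)|^\beta$, then $\sep(G)=O_{c,\beta}\bigl(m^{1/(2-\beta)}\log m\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both assumptions pass to induced subgraphs, so by Observation~\ref{connected} we may assume that $G$ is connected. Let $p$ and $\ell$ be as in Lemma~\ref{sample}. Since $\sep(G)=O(p^{-1}\log m)$, it suffices to bound $1/p$.

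For (i), let $h:=\lfloor c(\ell+1)^\delta\rfloor+1$. Then $h\ge2$ and, as $\ell=40mp\ge20$, we have $h=O((mp)^\delta)$. Apply Lemma~\ref{sample} with $F=K_h$. Since $h>h_{\lfloor\ell\rfloor}(G)$, the set $E_0$ is nonempty, and so $288h^4mp^2\ge1$. Multiplying by $m$ gives $m=O((mp)^{4\delta+2})$, that is, $1/p=O(m^{1-1/(4\delta+2)})$.

For (ii), let $s$ be the largest even integer with $s\le\gamma/(20736\,mp^2)$. If $s<s_0$, then $1/p=O(\sqrt m)$ and we are done. Otherwise $s=\Theta(1/(mp^2))$. Let $A$ be the graph on $s$ vertices given by Lemma~\ref{expander}, and apply Lemma~\ref{sample} with $F=A^{(1)}$, which has $3s$ edges. We obtain
\[
 |E_0|\le10368\,s^2mp^2\le\gamma s/2.
\]
Let $A_0$ be obtained from $A$ by deleting every edge that has one of its two halves in $E_0$, and then deleting isolated vertices. Then $\tw(A_0)\ge\gamma s/2$. Since $A_0^{(1)}$ is a subgraph of $F_0$, the graph $A_0^{(3)}$ is an induced subgraph of $F_0^{(1)}$. It therefore has an induced model in $G$ of order at most $9s\ell=O(1/p)$. By Lemma~\ref{extract} and the assumption, $s=O(p^{-\beta})$. Hence $p^{-2}/m=O(p^{-\beta})$, which gives $1/p=O(m^{1/(2-\beta)})$.
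\end{proof}

\section{The proof of Theorem~\ref{equivalence}}\label{sec:proof}

We now combine the results of Sections~\ref{sec:greedy}--\ref{sec:flows}.

\begin{proof}[Proof of Theorem~\ref{equivalence}]
(i)$\Rightarrow$(iv). By Theorem~\ref{edges}(i), any $b$ with $1-1/(4\delta+2)<b<1$ is a valid exponent.

\smallskip
(iv)$\Rightarrow$(v). Apply Theorem~\ref{transfer} and take any $\varepsilon$ with $0<\varepsilon<1-b$.

\smallskip
(v)$\Rightarrow$(vi). This follows from Observation~\ref{lift}.

\smallskip
(vi)$\Rightarrow$(vii). Every star lies in a ball of radius one.

\smallskip
(vii)$\Rightarrow$(iii). In a graph of maximum degree at most $\Delta$, a ball of radius $\rho$ has at most $(\Delta+1)^\rho$ vertices. For fixed $\Delta$, the separators given by (vii) therefore have $O(n^{1-\varepsilon})$ vertices.

\smallskip
(iii)$\Rightarrow$(ii). Take $\Delta=3$.

\smallskip
(ii)$\Rightarrow$(i). Choose $0\le\beta<1$ such that the $n$-vertex subcubic graphs in $\C$ have balanced separators of size $O(n^\beta)$. These graphs form a hereditary class, so by Theorem~\ref{DN} they have treewidth $O(n^\beta)$. Since $\C$ is hereditary, Proposition~\ref{shallow} applies to every $G\in\C$ with the same constants. Thus $\C$ has polynomial induced expansion, with $\delta=\beta/(1-\beta)$.
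\end{proof}

Passing through condition~(i) loses in the exponent. The direct route from (ii) gives the bounds announced in the introduction.

\begin{corollary}\label{exponents}
Let $0\le\beta<1$, and let $\C$ be a hereditary class whose $n$-vertex subcubic members have balanced separators of size $O(n^\beta)$. Then every graph in $\C$ with $n$ vertices and $m\ge2$ edges has a balanced separator of size $O(m^{1/(2-\beta)}\log m)$ and a star-based separator of size $O(n^{1/(2-\beta)}\log^{\kappa+1}n)$.
\end{corollary}

\begin{proof}
The first bound follows from Theorems~\ref{DN} and~\ref{edges}(ii). Applying it to all induced subgraphs of the graph $J$ from Lemma~\ref{greedy}, and using Theorem~\ref{DN} again, we get $\tw(J)=O(n^{1/(2-\beta)}\log n)$. The second bound now follows from Lemma~\ref{greedy} and Observation~\ref{lift}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{chordal} shows that contracting dominated sets cannot bring an induced-minor-free graph down to linearly many edges. By Theorem~\ref{transfer}, contracting stars does reduce the treewidth as far as linearly many edges would, up to a polylogarithmic factor. Theorem~\ref{equivalence} identifies the hereditary classes in which this yields strongly sublinear treewidth.

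We leave two questions open. First, our upper bound on the number of edges of the quotient is specific to chordal graphs. Does Conjecture~\ref{conj} hold for every $H$ when $cn$ is replaced by $n(\log n)^{O_H(1)}$?

The second question concerns Corollary~\ref{exponents}. For $\beta=0$, complete graphs show that the exponent of $m$ cannot be improved. For star-based separators, however, we know of no class in which the exponent must exceed $\beta$. If the subcubic members of a hereditary class have balanced separators of size $O(n^\beta)$, do all its members have star-based separators of size $n^{\beta+o(1)}$?

% Typographical correction: the display in Lemma 4.1 should read
%   \tw(G/\cP)=O\bigl((\tw(J)+1)\log^\kappa n\bigr).
\end{document}
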